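\documentclass[12pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{mathptmx}
\usepackage[hidelinks]{hyperref}

\renewcommand{\phi}{\varphi}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbM}{\mathbb{M}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfAb}{\mathbf{Ab}}
\newcommand{\bfHo}{\mathbf{Ho}}
\newcommand{\rmE}{\mathrm{E}}
\newcommand{\rmG}{\mathrm{G}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\rmZ}{\mathrm{Z}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
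\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Drinfeld center of rings and bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\renewcommand{\abstractname}{}

\begin{abstract}
\noindent
We give a direct proof of the theorem of Meir and Szymik that the Drinfeld
center of the bicategory of rings and bimodules is the category of abelian
groups. In place of their spectral sequence, we evaluate a half-braiding on the
free modules of rank one. This identifies objects, morphisms, tensor products,
and the braiding. A separate argument determines the center of the classifying
category.

\vspace{\baselineskip}
\noindent MSC: 18N10 (primary), 18M15, 16D20 (secondary).

\vspace{\baselineskip}
\noindent Keywords: Drinfeld centers, bicategories, bimodules, half-braidings.
\end{abstract}


\section*{Introduction}

If~$B$ is a ring, then every element of a left~$B$-module is the image of~$1$
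under a linear map out of~$B$. A natural endomorphism of the identity functor
is therefore determined by its value on~$B$, and this is the reason why the
center of the module category is the center of the ring,
see~\cite[II~\S2]{Bass}. The same observation will serve us here one dimension
higher.

Meir and Szymik~\cite{MS} extended the Drinfeld center from tensor
categories~\cite{JS,Majid} to bicategories. Their Theorem~6.4 identifies the
center~$\bfZ(\bbM)$ of the bicategory~$\bbM$ of rings and bimodules with the
tensor category~$\bfAb$ of abelian groups.\footnote{All references
to~\cite{MS} are to the arXiv version of December 2014. The word `isomorphic'
in Theorem~6.4 is understood, as usual, in the sense of an equivalence of
categories.}
To obtain it, they set up a spectral sequence with an obstruction theory,
compute its terms for~$\bbM$, and read off the monoid of isomorphism classes of
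objects and the automorphism group of the unit. These two invariants do not see
the non-invertible morphisms, and the passage from them to the category itself
is not spelled out there.

Our proof rests on the fact that the isomorphism to be found is already part of
the data. A central object consists of bimodules~$P(B)$ and a
half-braiding~$p$, and the value of~$p$ on the left module~$B$ is an isomorphism
\[
P(B)\longrightarrow B\ot P(\bbZ).
\]
One use of the naturality of~$p$ and one use of its multiplicativity show that
these maps form an isomorphism of central objects, and the theorem follows. We
need only the definition of the center and the universal property of the tensor
product of modules.

Evaluation on a free module is a classical device, familiar from the theorem of
Eilenberg and Watts~\cite{Eilenberg,Watts}. The closest use of it known to us
is due to Agore, Caenepeel, and Militaru, who describe the center of the tensor
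category of bimodules over a single algebra~$A$. They recover a half-braiding
from its value on~$A\ot A$, obtain descent data, and appeal to descent to reach
the modules over the ground ring when~$A$ is faithfully
flat~\cite[Proposition~2.3 and Theorem~2.10]{ACM}; see also~\cite{Chirvasitu}.
Our formula~\eqref{eq:free} is the one-sided analog of theirs. Descent and
flatness play no role for us, because the ground ring is itself an object
of~$\bbM$. The theorem is also suggested by the universal property of
bicategories of bimodules as completions, see~\cite[Section~5.4]{GJ}
and~\cite{GS}, but that theory will not be needed either.

Section~\ref{sec:review} recalls the definitions, and Section~\ref{sec:proof}
contains the entire proof of the theorem. The two remaining sections are
supplements. In Section~\ref{sec:classifying} we determine the center of the
classifying category of~$\bbM$, where naturality is not available, and in
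Section~\ref{sec:orbits} we recover the general output of the spectral sequence
from a group action.


\section{A review of Drinfeld centers}\label{sec:review}

In this section we fix our notation, which is that of~\cite[Section~2]{MS}.
Let~$\bbB$ be a bicategory~\cite{Benabou}. We write~$\bbB(x,y)$ for its
morphism categories,~$\ot$ for the horizontal composition, and~$\Id(x)$ for the
identities. Associativity and unit constraints are suppressed throughout.

\begin{definition}
Let~$P$ be a family of objects~$P(x)\in\bbB(x,x)$. A {\em half-braiding} on~$P$
consists of isomorphisms
\[
p(M)\colon P(y)\ot M\longrightarrow M\ot P(x),
\]
natural in~$M\in\bbB(x,y)$, such that~$p(\Id(x))$ is the identity of~$P(x)$ and
\begin{equation}\label{eq:mult}
p(M\ot N)=(\id\ot\,p(N))\,(p(M)\ot\id)
\end{equation}
whenever~$M\ot N$ is defined. The pairs~$(P,p)$, called {\em central objects},
are the objects of the {\em Drinfeld center}~$\bfZ(\bbB)$. A
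morphism~$(P,p)\to(Q,q)$ is a family of morphisms~$f(x)\colon P(x)\to Q(x)$
with
\begin{equation}\label{eq:mor}
(\id\ot f(x))\,p(M)=q(M)\,(f(y)\ot\id)
\end{equation}
for all~$M\in\bbB(x,y)$.
\end{definition}

The tensor product of~$(P,p)$ and~$(Q,q)$ has the components~$P(x)\ot Q(x)$ and
the half-braiding~$(p(M)\ot\id)(\id\ot\,q(M))$. The unit~$(E,e)$ is given
by~$E(x)=\Id(x)$ and~$e(M)=\id$, and the constraints are defined componentwise.
The braiding has the components~$p(Q(x))$.

\begin{example}
The objects of the bicategory~$\bbM$ are the associative rings with unit, the
category~$\bbM(A,B)$ is that of~$(B,A)$-bimodules, and composition is the
tensor product over the ring in the middle. In particular,~$\bbM(\bbZ,B)$ is
the category of left~$B$-modules, and~$\bbM(\bbZ,\bbZ)$ is the tensor
category~$\bfAb$. To settle questions of size, we take all rings and modules
from a fixed universe. An infinite bound on their cardinalities would do as
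well.
\end{example}


\section{Central objects and abelian groups}\label{sec:proof}

In this section we show that every central object of~$\bbM$ comes from an
abelian group. An unadorned tensor product of modules is taken over~$\bbZ$. For
a~$(B,A)$-bimodule~$M$, we write~$|M|\in\bbM(\bbZ,B)$ for the underlying
left~$B$-module.

\begin{example}\label{ex:standard}
Let~$V$ be an abelian group, and put~$S_V(A)=A\ot V$, with both actions of~$A$
on the first factor. For every~$(B,A)$-bimodule~$M$ we have natural
identifications of bimodules
\begin{equation}\label{eq:ident}
S_V(B)\ot_BM\;\cong\;M\ot V\;\cong\;M\ot_AS_V(A),
\end{equation}
under which~$(1\ot v)\ot m$, $m\ot v$, and~$m\ot(1\ot v)$ correspond. Their
composite~$s(M)$ is a half-braiding: it is the identity of~$A\ot V$ for~$M=A$,
and both sides of~\eqref{eq:mult} send~$(1\ot v)\ot m\ot n$
to~$m\ot n\ot(1\ot v)$. Thus~$V\mapsto(S_V,s)$ is a
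functor~$S\colon\bfAb\to\bfZ(\bbM)$.
\end{example}

\begin{proposition}\label{prop:main}
Let~$(P,p)$ be a central object of~$\bbM$, and let~$V=P(\bbZ)$. The maps
\[
\phi(B)=p(|B|)\colon P(B)=P(B)\ot_BB\longrightarrow B\ot V
\]
form an isomorphism~$(P,p)\to(S_V,s)$ in~$\bfZ(\bbM)$ that is natural
in~$(P,p)$.
\end{proposition}

\begin{proof}
By definition,~$\phi(B)$ is an isomorphism of left~$B$-modules. Let~$M$ be
a~$(B,A)$-bimodule and~$m\in M$. Naturality of~$p$ for the map~$|B|\to|M|$,
$b\mapsto bm$, gives
\begin{equation}\label{eq:free}
p(|M|)(x\ot m)=\phi(B)(x)\cdot m
\qquad\text{for all }x\in P(B),
\end{equation}
where~$(b\ot v)\cdot m=bm\ot v$. For~$M=B$ this
reads~$\phi(B)(xb)=\phi(B)(x)\cdot b$. Hence~$\phi(B)$ is an isomorphism of
bimodules.

Now consider the following diagram, with both lower corners identified
with~$M\ot V$ by~\eqref{eq:ident}.
\[
\xymatrix@C=60pt@R=36pt{
P(B)\ot_BM\ar[r]^{p(M)}\ar[d]_{\phi(B)\ot\id}\ar[dr]^{p(|M|)}
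&M\ot_AP(A)\ar[d]^{\id\ot\phi(A)}\\
S_V(B)\ot_BM\ar[r]_{s(M)}&M\ot_AS_V(A)
}
\]
The lower triangle is~\eqref{eq:free}. The upper triangle is~\eqref{eq:mult}
for the composite~$|M|=M\ot_A|A|$. So the square commutes, and~$\phi$ is an
isomorphism of central objects.

Finally, for a morphism~$f\colon(P,p)\to(Q,q)$, equation~\eqref{eq:mor}
with~$M=|B|$ reads
\[
(\id\ot f(\bbZ))\,p(|B|)=q(|B|)\,f(B).
\]
This is the naturality of~$\phi$.
\end{proof}

\begin{theorem}[{see~\cite[Theorem~6.4]{MS}}]\label{thm:main}
Evaluation at the ring of integers,
\[
\bfZ(\bbM)\longrightarrow\bfAb,\qquad(P,p)\longmapsto P(\bbZ),
\]
is an equivalence of braided tensor categories. Here~$\bfAb$ carries the usual
tensor product, the unit~$\bbZ$, and the usual symmetry.
\end{theorem}

\begin{proof}
The functor~$S$ is a quasi-inverse, by Proposition~\ref{prop:main} and the
natural isomorphism~$S_V(\bbZ)=\bbZ\ot V\cong V$. Evaluation is a strict tensor
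functor, since the tensor structure of the center is defined componentwise. It
sends the braiding of~$(P,p)$ and~$(Q,q)$ to the map~$p(Q(\bbZ))$. The unit
condition gives~$\phi(\bbZ)(v)=1\ot v$, so that this map
is~$v\ot w\mapsto w\ot v$ by~\eqref{eq:free}.
\end{proof}

In particular, the braiding of~$\bfZ(\bbM)$ is symmetric, the isomorphism
classes of central objects are those of abelian groups, and the automorphism
group of the unit is~$\{\pm1\}$.

\begin{remark}
The proof applies without change to the algebras over a commutative ring~$R$,
with~$R$ in place of~$\bbZ$ and~$R$-modules in place of abelian groups, as
anticipated in~\cite[Remark~6.5]{MS}. It also applies to every full
sub-bicategory that contains the ground ring, since no auxiliary rings were
used.
\end{remark}


\section{The center of the classifying category}\label{sec:classifying}

The classifying category~$\bfHo(\bbB)$ has the objects of~$\bbB$ as objects and
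the isomorphism classes of~$1$-morphisms as morphisms. An element of its
center~$\rmZ(\bfHo(\bbB))$ is represented by a family~$P$ such
that~$P(y)\ot M$ and~$M\ot P(x)$ are isomorphic for each~$M$, with no
compatibility required. Forgetting half-braidings defines the {\em
characteristic homomorphism}
\[
\Iso(\bfZ(\bbB))\longrightarrow\rmZ(\bfHo(\bbB)).
\]
For~$\bbB=\bbM$, its target is described in~\cite[Proposition~6.1]{MS}. The
argument given there compares~$P(B)$ and~$B\ot P(\bbZ)$ as one-sided modules.
In this section we supply an isomorphism of bimodules, by the standard device
of encoding a family of endomorphisms as a representation of a Kronecker
quiver.

\begin{proposition}\label{prop:Ho}
If~$P$ represents an element of~$\rmZ(\bfHo(\bbM))$ and~$V=P(\bbZ)$,
then~$P(B)$ and~$B\ot V$ are isomorphic as bimodules for every ring~$B$.
\end{proposition}

\begin{proof}
Let~$W$ be the free abelian group on symbols~$w_b$ for~$b\in B$, and consider
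the ring
\[
K=\begin{pmatrix}\bbZ&W\\0&\bbZ\end{pmatrix}
\]
with its diagonal idempotents~$e_0$ and~$e_1$, so that~$W=e_0Ke_1$. For any
ring~$C$, a~$(C,K)$-bimodule~$X$ amounts to two left~$C$-modules~$X_j=Xe_j$ and
a family of~$C$-linear maps~$w_b\colon X_0\to X_1$. We
write~$X=(X_0,X_1;w_b)$.

By hypothesis we can choose isomorphisms of left~$K$-modules
\[
P(K)e_j=P(K)\ot_KKe_j\cong Ke_j\ot V\qquad(j=0,1).
\]
Right multiplication by~$w_b$ becomes a left~$K$-linear
map~$Ke_0\ot V\to Ke_1\ot V$. It takes~$e_0\ot v$
into~$e_0Ke_1\ot V=W\ot V$, say to the finite
sum~$\sum_cw_c\ot\sigma_{cb}(v)$. Tensoring with~$X$ and using the hypothesis
again, we find
\begin{equation}\label{eq:kronecker}
P(C)\ot_CX\;\cong\;X\ot_KP(K)\;\cong\;
\Bigl(X_0\ot V,\,X_1\ot V;\,\sum_cw_c\ot\sigma_{cb}\Bigr).
\end{equation}

Take first~$C=X_0=X_1=\bbZ$. If~$w_c$ acts as~$1$ for one index~$c$ and all
other~$w_b$ act as~$0$, then~\eqref{eq:kronecker} shows that~$\sigma_{cb}=0$
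for~$b\ne c$. If all~$w_b$ act as~$1$, it then shows that the~$\sigma_{bb}$ are
all equal to one endomorphism~$\sigma$ of~$V$.

Now take~$C=X_0=X_1=B$, and let~$w_b$ act as the right multiplication~$r_b$.
Then~\eqref{eq:kronecker} provides isomorphisms~$f_0,f_1\colon P(B)\to B\ot V$
of left~$B$-modules with
\[
f_1r_b=(r_b\ot\sigma)f_0\qquad\text{for all }b\in B.
\]
The case~$b=1$ gives~$f_1=(\id\ot\,\sigma)f_0$.
Hence~$f_1r_b=(r_b\ot\id)f_1$, and~$f_1$ is an isomorphism of bimodules.
\end{proof}

\begin{corollary}[{see~\cite[Propositions~6.1 and~6.3]{MS}}]
The characteristic homomorphism of~$\bbM$ is an isomorphism. Its source and
target are both the monoid of isomorphism classes of abelian groups under the
tensor product.
\end{corollary}

\begin{proof}
It is surjective by Proposition~\ref{prop:Ho} and Example~\ref{ex:standard}. It
is injective by Theorem~\ref{thm:main}, since the class of~$P(\bbZ)$ determines
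that of~$(P,p)$.
\end{proof}


\section{Orbits, stabilizers, and obstructions}\label{sec:orbits}

In this final section we return to an arbitrary small bicategory~$\bbB$, in
order to relate the above to the spectral sequence of~\cite[Section~3]{MS}. The
calculations are essentially the ones made there, arranged around a group
action.

For a family~$P$, let~$\rmH(P)$ be the set of half-braidings on~$P$, and
let~$\rmG(P)=\prod_x\Aut(P(x))$. Given~$p\in\rmH(P)$ and
isomorphisms~$u(x)\colon P(x)\to Q(x)$, the formula
\[
(u\cdot p)(M)=(\id\ot\,u(x))\,p(M)\,(u(y)^{-1}\ot\id)
\]
defines a half-braiding on~$Q$: the two middle factors of~$u$ cancel
in~\eqref{eq:mult}, and~$(u\cdot p)(\Id(x))=u(x)u(x)^{-1}$. In particular, the
group~$\rmG(P)$ acts on~$\rmH(P)$.

\begin{proposition}
The fiber of the characteristic homomorphism over the class of~$P$ is the set
of orbits of~$\rmG(P)$ on~$\rmH(P)$. The automorphism group of~$(P,p)$ is the
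stabilizer of~$p$.
\end{proposition}

\begin{proof}
By~\eqref{eq:mor}, a family~$u$ of isomorphisms is a morphism~$(P,p)\to(Q,q)$
if and only if~$q=u\cdot p$. So every class in the fiber has a representative
with underlying family~$P$, and the case~$Q=P$ gives both claims.
\end{proof}

For~$P=E$, the set~$\rmH(E)$ is the abelian group of natural
automorphisms~$p(M)$ of the~$1$-morphisms~$M$ that
satisfy~$p(M\ot N)=p(M)\ot p(N)$, and its multiplication is the tensor product
of central objects. The group~$\rmG(E)$ acts by translation through the
homomorphism~$u\mapsto u\cdot e$. Therefore the kernel of this homomorphism is
the automorphism group of~$(E,e)$, and its cokernel is the kernel of the
characteristic homomorphism. These are the terms~$\rmE_2^{0,1}$
and~$\rmE_2^{1,1}$ of~\cite[Propositions~3.8 and~3.13]{MS}.

The class of~$P$ lies in the image if and only if~$\rmH(P)$ is non-empty. This
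means that natural isomorphisms~$p(M)$ exist, and that they can be chosen to
satisfy~\eqref{eq:mult}. The unit condition then holds as well,
because~\eqref{eq:mult} makes the automorphism~$p(\Id(x))$ idempotent. The two
requirements are the vanishing of the differentials~$\rmd_1$ and~$\rmd_2$
on~$P$ in the sense of~\cite{MS}.


\end{document}
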